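\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}_1}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tn}{\mathcal{T}_n}
\newcommand{\Vn}{\mathcal{V}_n}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\Loopb}{\overline{\mathsf{Loop}}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\BGW}{\mathrm{BGW}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oP}{o_{\P}}
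\newcommand{\mub}{\bar{\mu}}

\title[Looptrees and boundaries of maps at fixed size]{Looptrees and boundaries of random planar maps at fixed size: when is the limit a circle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kortchemski and Richier proved that the looptree of a subcritical Bienaym\'e--Galton--Watson tree with a regularly varying offspring tail converges to a multiple of the circle when the tree is conditioned to have at least $n$ vertices. They asked what happens with exactly $n$ vertices. We give a necessary and sufficient condition, valid for every heavy-tailed subcritical offspring distribution: the size-biased total progeny must be locally subexponential. Moreover, the circle is always a subsequential limit. We then show that regular variation of the tail is not sufficient, and determine exactly on which short intervals $[x,x+x^\theta]$ regularity is needed. Finally, we characterize the weights for which the boundary of a Boltzmann planar map with perimeter exactly $2k$ converges to a circle. They include all generic critical weights and all non-generic critical weights with parameter $\alpha\in[3/2,2)$.
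\end{abstract}

\maketitle

\section{Introduction}

\subsection{Scaling limits of random discrete looptrees}

The looptree $\Loop(\tau)$ of a plane tree $\tau$, introduced in \cite{CK14}, is obtained by joining each vertex and its children, in order, into a cycle, and erasing the edges of $\tau$. It carries its graph distance. We write $\lambda\cdot E$ for the metric space $E$ with distances multiplied by $\lambda$, and $\Sone$ for the circle of length $1$. Convergence of metric spaces is in distribution for the Gromov--Hausdorff topology.

Let $\mu$ be an offspring distribution with mean $m\le1$, and let $\T$ be a Bienaym\'e--Galton--Watson ($\BGW$) tree with this offspring distribution. Let $\Tn$ be $\T$ conditioned on $|\T|=n$, and let $\Delta_n$ be its maximal outdegree. Throughout, $n$ ranges over the integers with $\P(|\T|=n)>0$, and we assume that $\mu(0)>0$, that $\mu(0)+\mu(1)<1$, and that
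\begin{equation}\label{eq:standing}
\text{either $m=1$, or $m<1$ and $\mu$ has no finite exponential moment.}
\end{equation}
This is no restriction, since \eqref{eq:standing} can be achieved by an exponential tilting that leaves the law of $\Tn$ unchanged \cite[Section 4]{Jan12}. We set $\gamma=1-m$ and $\mub(x)=\mu([x,\infty))$.

When $m<1$, the tree $\Tn$ may have a single vertex of macroscopic degree. This \emph{condensation} was found in \cite{JS11,Jan12}. If $\mu(i)=L(i)i^{-1-\beta}$ with $\beta>1$ and $L$ slowly varying, the results of Kortchemski \cite{Kor15} give
\begin{equation}\label{eq:circle}
\frac1n\cdot\Loop(\Tn)\quad\xrightarrow[n\to\infty]{}\quad\gamma\cdot\Sone .
\end{equation}
Finer results appear in \cite{Stu20}, and the case $\beta=1$ is treated in \cite{KR19,KV25,BS26}. These results on $\Tn$ all assume that the individual masses $\mu(i)$ are regular, and rest on local one-big-jump estimates such as those of \cite{DDS08,AL11}. Kortchemski and Richier \cite[Theorem 1]{KR20} assume only that
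\begin{equation}\label{eq:tail}
\mub(x)=L(x)\,x^{-\beta},\qquad\beta>1,\quad L\text{ slowly varying},
\end{equation}
but they condition on $|\T|\ge n$, and their limit is a circle of random length. They ask whether \eqref{eq:tail} implies \eqref{eq:circle}.

\medskip
\noindent\textbf{Scaling limits of looptrees (subcritical case).}
Our first result decides \eqref{eq:circle} with no regularity assumption. By Kemperman's formula,
\[
p_n:=n\,\P(|\T|=n)=\mu^{*n}(n-1).
\]
When $m<1$, the sequence $(\gamma p_n)$ is the size-biased law of $|\T|$.

\begin{theorem}\label{thm:criterion}
Assume that $m<1$. The following are equivalent as $n\to\infty$.
\begin{enumerate}
\item[(i)] $\frac1n\cdot\Loop(\Tn)$ converges to some, possibly random, compact metric space.
\item[(ii)] $\frac1n\cdot\Loop(\Tn)$ converges to $\gamma\cdot\Sone$.
\item[(iii)] $\Delta_n/n\to\gamma$ in probability.
\item[(iv)] $\displaystyle\sum_{i+j=n+1}p_i\,p_j\sim\frac2\gamma\,p_n$.
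\end{enumerate}
Moreover, \textup{(ii)}, \textup{(iii)} and \textup{(iv)} always hold along some subsequence.
\end{theorem}

Condition (iv) says that the size-biased total progeny is locally subexponential. The shift by $1$ accommodates periodic $\mu$. The proof shows that (iv) holds, for instance, whenever $\max_{n/2\le k\le n}p_k=O(p_n)$.

\medskip
\noindent\textbf{Scaling limits of looptrees (regularly varying tails).}
We next return to the question of \cite{KR20}. For $\theta\in[0,1]$, consider the condition
\begin{equation}\label{eq:H}
\mu\big([x,x+x^\theta]\big)\asymp x^{\theta-1}\,\mub(x)\qquad\text{as }x\to\infty,\tag{$\mathrm{H}_\theta$}
\end{equation}
where $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. The assumption of \cite{Kor15} implies $(\mathrm H_0)$, while $(\mathrm H_1)$ follows from \eqref{eq:tail}. Set
\[
\kappa=\frac1{\min(\beta,2)},\qquad Q(\theta)=\beta\theta^2+(\beta+1)\theta-(\beta+1+\kappa).
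\]

\begin{theorem}\label{thm:threshold}
Fix $\beta>1$ and $\theta\in[0,1]$.
\begin{enumerate}
\item[(i)] If $\theta^2\le\kappa$ or $Q(\theta)<0$, then \eqref{eq:circle} holds for every subcritical $\mu$ satisfying \eqref{eq:tail} and \eqref{eq:H}.
\item[(ii)] Otherwise, there is a subcritical $\mu$ satisfying \eqref{eq:tail} and \eqref{eq:H} for which, along a subsequence, the two largest outdegrees of $\Tn$ divided by $n$ both tend to $\gamma/2$ in probability. In particular, $\frac1n\cdot\Loop(\Tn)$ does not converge.
\end{enumerate}
\end{theorem}

Since $Q(1)=\beta-\kappa>0$, the answer to the question of \cite{KR20} is negative for every $\beta>1$. The critical value of $\theta$ is the positive root of $Q$ when $\beta\le1+2\sqrt2$, and is $1/\sqrt2$ for larger $\beta$. Trees with two macroscopic degrees were constructed by Janson \cite[Example 19.37]{Jan12}, using very sparse supports that are incompatible with \eqref{eq:tail}.

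\medskip
\noindent\textbf{Scaling limits of looptrees (critical case).}
For critical $\mu$, a circle can appear at a scale $o(n)$. This is proved in \cite{KR19} when $\mu(i)\sim L(i)i^{-2}$. Our third result covers $m=1$ as well as $m<1$, and involves only the law of $|\T|$. Set
\[
\Lambda(x)=\sum_{k\le x}p_k=\E\big[|\T|\mathbf 1_{|\T|\le x}\big].
\]

\begin{theorem}\label{thm:critical}
Assume that
\begin{equation}\label{eq:R}
p_{n'}/p_n\to1\quad\text{whenever $n\to\infty$ and $n'/n\to1$, with $p_n,p_{n'}>0$.}\tag{R}
\end{equation}
There is a sequence $(a_n)$ such that $a_n^{-1}\cdot\Loop(\Tn)\to\Sone$ if and only if $\Lambda$ is slowly varying. In that case one can take $a_n=n/\Lambda(n)$.
\end{theorem}

Unlike Theorem \ref{thm:criterion}, this statement has a regularity hypothesis. We do not obtain a criterion of this kind for arbitrary critical $\mu$. Hypothesis \eqref{eq:R} always holds in the application to maps.

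\subsection{The height of a uniform vertex}

Theorems \ref{thm:criterion} and \ref{thm:critical} use no local large deviation estimate. Instead, we compute the mean height of a uniform vertex of $\Tn$ in two ways. Counting subtrees gives a convolution involving $(p_n)$. Conditioning on the degrees gives the integral of a product over the vertices. In the subcritical case this integral is asymptotically smallest when a single vertex carries all the excess degree, and (iv) says that this minimum is attained.

\subsection{Applications to random planar maps}

Let $\q=(q_1,q_2,\dots)$ be an admissible weight sequence. Give a rooted bipartite planar map the weight $\prod_fq_{\deg(f)/2}$, where $f$ ranges over the faces other than the root face. Let $F_k$ be the total weight of the maps whose root face has degree $2k$, and let $\Mc_k$ be such a map, sampled proportionally to its weight. Its boundary $\partial\Mc_k$ is the graph formed by the edges incident to the root face. Let $r$ be the radius of convergence of $F(x)=\sum_kF_kx^k$, and set
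\[
\Lambda_\q(k)=\frac1{F(r)}\sum_{j\le k}(2j+1)F_jr^j .
\]
We use the classification of weight sequences of \cite[Section 2.1]{Ric18}.

The limit of $\partial\Mc_k$ is a stable looptree for non-generic critical weights with parameter $\alpha<3/2$ \cite{Ric18}, and the Brownian tree for subcritical weights \cite{KR20}. In the generic critical case and for $\alpha>3/2$, a circle was predicted in \cite{Ric18}. It was obtained in \cite{KR20} for maps with perimeter \emph{at least} $2k$, and the case of perimeter exactly $2k$ was left open there. For $\alpha=3/2$, the weaker conditioning is also the one studied in \cite{KR19}.

\begin{corollary}\label{cor:maps}
Let $\q$ be any admissible weight sequence. There is a sequence $(a_k)$ such that $a_k^{-1}\cdot\partial\Mc_k\to\Sone$ if and only if $\Lambda_\q$ is slowly varying, and one can then take $a_k=2k/\Lambda_\q(k)$. This is the case when $\q$ is generic critical, or non-generic critical with parameter $\alpha\in[3/2,2)$. If $F'(r)<\infty$, in particular in the generic critical case and for $\alpha\in(3/2,2)$, then
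\[
\frac1{2k}\cdot\partial\Mc_k\quad\xrightarrow[k\to\infty]{}\quad\frac{F(r)}{F(r)+2rF'(r)}\cdot\Sone .
\]
\end{corollary}

Section \ref{sec:trees} collects identities for random trees, and Section \ref{sec:degrees} translates convergence to a circle into a property of the degrees. The three theorems are proved in Sections \ref{sec:sub}, \ref{sec:tails} and \ref{sec:crit}, and Corollary \ref{cor:maps} in Section \ref{sec:maps}.

\section{Trees}\label{sec:trees}

\subsection{Plane trees and looptrees}

For a vertex $v$ of a plane tree $\tau$, let $k_v$ be its number of children, $|v|$ its height, and $\tau^v$ the subtree formed by $v$ and its descendants. A vertex counts as its own ancestor. If $v_0,\dots,v_{|\tau|-1}$ are the vertices in lexicographical order, the {\L}ukasiewicz path is $\W_j=\W(v_j)=\sum_{i<j}(k_{v_i}-1)$.

The \emph{loop of $v$} is the cycle of $\Loop(\tau)$, of length $k_v+1$, formed by $v$ and its children. It is reduced to $v$ when $v$ is a leaf. Following \cite{CK15}, let $\Loopb(\tau)$ be obtained by contracting, in every loop, the edge between $v$ and its last child. In both graphs the loops are isometrically embedded and glued along the tree structure.

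Let $u$ be an ancestor of $v$, and let $[u,v[$ be the ancestral line from $u$ to $v$, with $v$ excluded. For $w\in[u,v[$, let $\chi_w$ be the rank of the child of $w$ that leads to $v$. The distance $\bar d$ of $\Loopb(\tau)$ satisfies
\begin{equation}\label{eq:dist}
\bar d(u,v)=\sum_{w\in[u,v[}\min(\chi_w,k_w-\chi_w)\ \le\sum_{w\in[u,v[}(k_w-\chi_w)=\W(v)-\W(u).
\end{equation}
Any distance in $\Loop(\tau)$ exceeds the corresponding distance in $\Loopb(\tau)$ by an amount between $0$ and $2\max_v|v|+1$.

\subsection{Bienaym\'e--Galton--Watson trees}

We use two general results, valid under our standing assumptions.
\begin{itemize}
\item The proportion of vertices $v$ of $\Tn$ with $k_v=i$ tends to $\mu(i)$ in probability. For each finite tree $\tau$, the proportion with $\Tn^v=\tau$ tends to $\P(\T=\tau)$ in probability \cite[Theorems 7.11 and 7.12]{Jan12}.
\item The height of $\Tn$ has expectation $O(\sqrt n)$ \cite[Corollary 4]{AD24}.
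\end{itemize}

Set $u_n=\P(|\T|=n)=p_n/n$, and
\[
g_j=\mu(0)^{-1}\,\E\big[\#\{\text{leaves of }\T\}\,\mathbf 1_{|\T|=j+1}\big],\qquad j\ge0 .
\]
A tree with a marked vertex $v$ splits into the subtree at $v$ and a tree with a marked leaf. Hence, for every nonnegative function $f$,
\begin{equation}\label{eq:fringe}
\E\sum_{v\in\Tn}f(\Tn^v)=\sum_{k=1}^n\E\big[f(\T)\mathbf 1_{|\T|=k}\big]\,\frac{g_{n-k}}{u_n}.
\end{equation}
Taking $f=1$ gives $p=u*g$, so that $\sum_jg_j=\sum_kp_k=1/\gamma\in[1,\infty]$.

Taking for $f$ the indicator of a fixed tree, the first result above gives $g_{n-k}\sim p_n$ for every $k$ with $p_k>0$. Since $g_j>0$ if and only if $p_{j+1}>0$, we obtain
\begin{equation}\label{eq:ratio}
g_{n-1}\sim p_n,\qquad\text{and}\qquad p_{n+1-k}\sim p_n\quad\text{for every fixed $k$ with $p_k>0$.}
\end{equation}

Let $\Vn$ be a uniform vertex of $\Tn$. Apply the same splitting at successive ancestors of $\Vn$. For $k_1\le\dots\le k_s$, the expected number of $s$-tuples of ancestors of $\Vn$ whose subtrees have sizes $k_1,\dots,k_s$ is
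\begin{equation}\label{eq:chain}
p_{k_1}\,g_{k_2-k_1}\cdots g_{k_s-k_{s-1}}\,g_{n-k_s}\big/p_n .
\end{equation}
In particular,
\begin{equation}\label{eq:moments}
h_n:=\E\big[|\Vn|+1\big]=\frac{(p*g)(n)}{p_n},\qquad\E\binom{|\Vn|+2}2=\frac{(p*g*g)(n)}{p_n}.
\end{equation}

\subsection{Heights given the degrees}

Label the vertices of $\Tn$ by $1,\dots,n$ uniformly at random, and let $\mathbf d=(d_1,\dots,d_n)$ list their outdegrees. We recall three standard consequences of the cyclic lemma.
\begin{itemize}
\item The vector $\mathbf d$ is distributed as $n$ independent variables with law $\mu$ conditioned to sum to $n-1$.
\item There are $s(N-1)!$ ordered forests of $s$ plane trees on $N$ labelled vertices with prescribed outdegrees summing to $N-s$.
\item Given $\mathbf d$, the labelled tree is uniform among the $(n-1)!$ possibilities, and the lexicographical order induces a uniform cyclic order on the labels.
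\end{itemize}
Formulas of the following kind are familiar in the study of trees with given degrees, see \cite{ABHK22,AD24}.

\begin{lemma}\label{lem:height}
Set $\Psi_n(t)=\prod_{i=1}^n\big(1+t(d_i-1)\big)$. Then
\[
\E\big[|\Vn|+1\,\big|\,\mathbf d\big]=(n+1)\int_0^1\Psi_n(t)\dd t,\qquad
\E\Big[\tbinom{|\Vn|+2}2\,\Big|\,\mathbf d\Big]=(n+1)(n+2)\int_0^1t\,\Psi_n(t)\dd t .
\]
Moreover, the vertex with label $w$ satisfies $\E[\,|w|+1\mid\mathbf d\,]\le n/d_w$.
\end{lemma}

\begin{proof}
Let $e_h$ be the elementary symmetric polynomial of degree $h$. We count the labelled trees in which the ancestors of $w$ at heights $0,\dots,h-1$ are given distinct labels $i_0,\dots,i_{h-1}$, all different from $w$. There are $d_{i_0}\cdots d_{i_{h-1}}$ choices for the ranks of the children leading to $w$. What remains is an ordered forest on $n-h$ labels with $w$ in a specified tree, and by symmetry there are $(n-h-1)!$ of these. Therefore
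\[
\P(|w|\ge h\mid\mathbf d)=e_h(d_i:i\ne w)\Big/\binom{n-1}h .
\]
By Maclaurin's inequality this is at most $(1-d_w/(n-1))^h$, which gives the last claim.

Averaging over $w$ gives $\P(|\Vn|\ge h\mid\mathbf d)=e_h(\mathbf d)/\binom nh$. Now $\Psi_n(t)=\sum_he_h(\mathbf d)\,t^h(1-t)^{n-h}$, and the two identities follow by evaluating beta integrals.
\end{proof}

\section{Looptrees: circles and degrees}\label{sec:degrees}

Let $v_*$ be the vertex with the smallest label among those of outdegree $\Delta_n$, and set
\[
\sigma_n^2=\sum_{v\ne v_*}(k_v-1)^2 .
\]

\begin{proposition}\label{prop:degrees}
Let $a_n>0$. Along any sequence of values of $n$ tending to infinity, the following are equivalent.
\begin{enumerate}
\item[(a)] $a_n^{-1}\cdot\Loop(\Tn)\to\Sone$.
\item[(b)] $a_n^{-1}\cdot\Loopb(\Tn)\to\Sone$.
\item[(c)] $\Delta_n/a_n\to1$ and $\sigma_n/a_n\to0$ in probability.
\end{enumerate}
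When they hold, with probability tending to $1$ no vertex $v$ satisfies $n/4<|\Tn^v|\le n/2$.
\end{proposition}

The implication from (c) to (b) is essentially a special case of Marzouk's invariance principle for looptrees with prescribed degrees \cite{Mar22}. We give a short direct proof.

\begin{proof}
Read the vertices in cyclic lexicographical order, starting just after $v_*$ and stopping just before it. Let $(Y_j)_{0\le j\le n-1}$ be the partial sums of the corresponding numbers $k_v-1$. Then $Y_{n-1}=-\Delta_n$, and given $\mathbf d$ the increments of $Y$ are in uniform random order. Set
\[
\bar Y_j=Y_j+\frac{j\Delta_n}{n-1},\qquad D_n=\max_j|\bar Y_j|,\qquad\varrho_n=\max_{i\le j}(Y_j-Y_i)\le2D_n .
\]
Given $\mathbf d$, the process $\bar Y_j/(n-1-j)$, $j<n-1$, is a martingale. Doob's inequality on the first half of the path, together with time reversal, gives $\E[D_n^2\mid\mathbf d]\le C\sigma_n^2$.

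\smallskip
\emph{Assume \textup{(c)}.} Then $D_n$ and $\varrho_n$ are $\oP(a_n)$. By \eqref{eq:dist}, a strict descendant of $v_*$ is within distance $\varrho_n$ of a child of $v_*$ in $\Loopb(\Tn)$. Every vertex $v$ up to and including $v_*$ in lexicographical order has $\W(v)\le\varrho_n$. Just after the subtree of $v_*$, the path $\W$ equals $\W(v_*)-1$, so all later vertices have $\W(v)\le2\varrho_n$. By \eqref{eq:dist} with $u$ the root, all these vertices are within distance $3\varrho_n$ of $v_*$. Thus the whole graph is within $3\varrho_n$ of a loop of length $\Delta_n$, which proves (b).

Since $\sigma_n^2$ is at least the number of leaves, we have $\sqrt n=o(a_n)$. The height of $\Tn$ is therefore $\oP(a_n)$, and (a) follows.

Suppose that $n/4<|\Tn^v|\le n/2$. If $v_*\notin\Tn^v$, this subtree gives more than $n/4$ consecutive increments of $Y$ with sum $-1$. Otherwise its complement gives at least $n/2$ consecutive increments with sum $0$. In both cases $2D_n\ge\Delta_n/4-1$, an event of vanishing probability.

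\smallskip
\emph{Assume \textup{(a)} or \textup{(b)}.} Then $a_n\to\infty$, because $\Sone$ has distinct points arbitrarily close to each other. The convergence holds in probability, so in this paragraph we may argue with deterministic sequences. Take three vertices approximating three equally spaced points of $\Sone$. The loop of their median in the tree, of length $l$ say, meets a geodesic between any two of them. So the distances from a point of this loop to the three vertices add up to at most $a_n/2+3l/2+o(a_n)$. On $\Sone$ the corresponding sum is at least $2/3$, whence $l\ge a_n/9-o(a_n)$. The loop of $v_*$ is at least as long. After rescaling, each of its subsequential limits is therefore a non-degenerate circle isometrically embedded in $\Sone$, and must be all of $\Sone$. We conclude that $\Delta_n/a_n\to1$, and that every vertex is within distance $\oP(a_n)$ of the loop of $v_*$, uniformly.

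Let $\Sigma_n$ be the maximum of $\sum_{w\in[u,v[}(k_w-1)$ over all $v$ and all ancestors $u$ of $v$ with $v_*\notin[u,v[$. Choose a maximizing pair as a function of the labelled \emph{unordered} tree. Given that tree, the ranks $\chi_w$ are uniform. By \eqref{eq:dist}, $\bar d(u,v)$ is at most $\Sigma_n$ and has conditional mean at least $\Sigma_n/4$. It is therefore at least $\Sigma_n/8$ with conditional probability at least $1/7$. On the other hand, $u$ and $v$ have the same projection on the loop of $v_*$, so their distance is $\oP(a_n)$. Hence $\Sigma_n=\oP(a_n)$.

In particular, all increments of $Y$ are uniformly $\oP(a_n)$. Next, let $i\le j$ be such that $v_*$ is not among $v_i,\dots,v_{j-1}$, and let $l$ minimize $\W$ on $[i,j]$. Then $v_l$ is an ancestor of $v_j$, so $\W_j-\W_i\le\W_j-\W_l\le\Sigma_n$. As $Y$ consists of two such pieces of $\W$, we get $\varrho_n\le2\Sigma_n=\oP(a_n)$.

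Suppose that $\P(\sigma_n\ge\eta a_n)\ge\eta$ along a subsequence, for some $\eta>0$. We can then select deterministic values of $\mathbf d$ for which $\sigma_n\ge\eta a_n$, $\Delta_n\le2a_n$, the increments of $Y$ are $o(a_n)$, and $\P(\varrho_n\ge\eta a_n\mid\mathbf d)\to0$. For these, the central limit theorem for sampling without replacement \cite[Theorem 24.1]{Bil68} shows that $\bar Y_{\lfloor n/2\rfloor}/\sigma_n$ is asymptotically centred Gaussian with variance $1/4$. Since $\Delta_n/\sigma_n\le2/\eta$, the probability $\P(Y_{\lfloor n/2\rfloor}\ge\sigma_n\mid\mathbf d)$ stays bounded away from $0$. This is a contradiction, and (c) follows.
\end{proof}

\section{Looptrees: the subcritical case}\label{sec:sub}

We prove Theorem \ref{thm:criterion}, so $m<1$ in this section. By the law of large numbers for the degrees and a diagonal argument, there are integers $K_n\to\infty$ with $K_n=o(n)$ such that $n^{-1}\sum_{k_v\le K_n}(k_v-1)\to-\gamma$ in probability. Call $v$ \emph{large} if $k_v>K_n$, and set $x_v=(k_v-1)/n$. Since $\sum_vx_v=-1/n$,
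\begin{equation}\label{eq:excess}
\Gamma_n:=\sum_{v\text{ large}}x_v\longrightarrow\gamma\qquad\text{in probability.}
\end{equation}
In particular $\Delta_n/n\le\gamma+\oP(1)$. If (iii) holds, all other degrees are uniformly $\oP(n)$, and so $\sigma_n=\oP(n)$. By Proposition \ref{prop:degrees}, (ii) and (iii) are thus equivalent along any subsequence.

We now reformulate (iv). Set
\[
R_n(K)=\frac1{p_n}\sum_{\substack{i+j=n+1\\ i,j>K}}p_ip_j .
\]
For fixed $K$, \eqref{eq:ratio} and \eqref{eq:moments} give
\[
\frac1{p_n}\sum_{i+j=n+1}p_ip_j=2\sum_{i\le K}p_i+R_n(K)+o(1),\qquad h_n=\sum_{i\le K}(p_i+g_{i-1})+R'_n(K)+o(1),
\]
where $R'_n(K)$ is $R_n(K)$ with $p_j$ replaced by $g_{j-1}$. The two remainders are comparable, uniformly in $K$. Since $\sum p_i=\sum g_j=1/\gamma$, along any subsequence we have
\begin{equation}\label{eq:equiv}
\text{(iv)}\quad\Longleftrightarrow\quad\lim_{K\to\infty}\limsup_{n}R_n(K)=0\quad\Longleftrightarrow\quad h_n\to2/\gamma .
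\end{equation}

\begin{lemma}\label{lem:suff}
Along any subsequence, \textup{(iv)} implies \textup{(iii)}.
\end{lemma}

\begin{lemma}\label{lem:nec}
Along the full sequence, \textup{(iii)} implies \textup{(iv)}.
\end{lemma}

We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The lemmas show that (ii), (iii) and (iv) are equivalent. A theorem of Foss and Korshunov \cite[Theorem 1]{FK07} states that if $Z,Z'$ are i.i.d., nonnegative and have no finite exponential moment, then
\[
\liminf_{x\to\infty}\frac{\P(Z+Z'>x)}{\P(Z>x)}=2 .
\]
It applies to the law $(\gamma p_n)$, because $|\T|$ exceeds the degree of the root. If we had $(p*p)(n+1)\ge(2/\gamma+\eta)p_n$ for some $\eta>0$ and all large $n$, summing over $n>x$ would contradict this theorem. On the other hand, the display before \eqref{eq:equiv} shows that $\liminf(p*p)(n+1)/p_n\ge2/\gamma$. Hence (iv) holds along a subsequence, and by Lemma \ref{lem:suff} so do (iii) and (ii). In particular the limit in (i) can only be $\gamma\cdot\Sone$, so (i) is equivalent to (ii).
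\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:suff}]
Set $\psi_n(s)=\mathbf 1_{s\le n}\prod_v(1+sx_v)\ge0$. By Lemma \ref{lem:height}, $h_n\ge\int_0^\infty\E\psi_n(s)\dd s$.

Over the vertices that are not large, $\sum x_v\to-\gamma$ in probability and $\sum x_v^2\le2K_n/n\to0$. So, for fixed $s$, their contribution to the product tends to $e^{-\gamma s}$ in probability. The contribution of the large vertices is at least $1+s\Gamma_n+s^2\Pi_n$, where $\Pi_n\in[0,1]$ is the sum of $x_vx_w$ over unordered pairs of distinct large vertices. Thus
\[
\psi_n(s)-s^2e^{-\gamma s}\,\Pi_n\ \ge\ (1+\gamma s)e^{-\gamma s}+\oP(1).
\]
The left-hand side is at least $-s^2e^{-\gamma s}$, which is integrable. Fatou's lemma gives
\[
\liminf_n\Big(h_n-\frac2{\gamma^3}\,\E\Pi_n\Big)\ge\int_0^\infty(1+\gamma s)e^{-\gamma s}\dd s=\frac2\gamma .
\]
By \eqref{eq:equiv}, (iv) therefore forces $\E\Pi_n\to0$. Since $2\Pi_n\ge\Gamma_n(\Gamma_n-\Delta_n/n)$, (iii) follows from \eqref{eq:excess}.
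\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nec}]
Let $N$ be the number of vertices $v$ such that $\Tn^v$ has at least $n/2$ vertices and contains a vertex with at least $\gamma n/4$ children. By (iii), $\P(\Delta_k\ge\gamma n/4)\to1$ uniformly for $n/2\le k\le n$. Using \eqref{eq:fringe} and $u_k/u_n\ge p_k/p_n$ for $k\le n$, we get
\[
\E N\ge(1-o(1))\sum_{n/2\le k\le n}\frac{p_k\,g_{n-k}}{p_n}.
\]
Each vertex counted by $N$ is an ancestor of some $w$ with $k_w\ge\gamma n/4$. Lemma \ref{lem:height} then gives
\[
\E N\le\E\sum_{w:\,k_w\ge\gamma n/4}\frac n{k_w}.
\]
The last sum is bounded by $16/\gamma^2$, and tends to $1/\gamma$ in probability by (iii) and \eqref{eq:excess}. Hence
\[
\limsup_n\sum_{n/2\le k\le n}\frac{p_k\,g_{n-k}}{p_n}\le\frac1\gamma .
\]
By \eqref{eq:ratio}, the terms with $n-k<K$ converge to $\sum_{j<K}g_j$. The upper limit of the remaining terms is thus at most $\sum_{j\ge K}g_j$. By symmetry in $i$ and $j$, $R_n(K)$ is at most a constant times these remaining terms, and \eqref{eq:equiv} gives (iv).
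\end{proof}

\section{Looptrees: regularly varying tails}\label{sec:tails}

\subsection{Estimates for random walks}

Assume that $m<1$ and that \eqref{eq:tail} holds. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\mu$, and set $S_n=\xi_1+\dots+\xi_n$ and $\xi_n^*=\max_{i\le n}\xi_i$. Recall that $p_n=\P(S_n=n-1)$, and that the degrees of $\Tn$ are distributed as the $\xi_i$ given $S_n=n-1$.

There is a regularly varying sequence $b_n=n^{\kappa+o(1)}$ such that $(S_n-mn)/b_n$ converges to a stable law whose density is continuous and positive on $\mathbb R$. We take $b_n=\sqrt n$ when the variance is finite.

\begin{lemma}\label{lem:walk}
Fix $\rho\in(\kappa,1)$ and $R>0$. There are $c,C>0$ such that, for large $n$ and all $y\ge n^\rho$:
\begin{enumerate}
\item[(i)] if $x$ is a multiple of the span of $\mu$ and $|x-mn|\le Rb_n$, then $\P(S_n=x,\ \xi_n^*<y)\ge c/b_n$;
\item[(ii)] if $x\ge y$, then $\P(|S_n-mn|\ge x,\ \xi^*_n\le y)\le n^{-cx/y}$;
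\item[(iii)] $\sum_{j\in\Z}\max_{jy\le x<(j+1)y}\P(S_n=x)\le C/b_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $q$ with $1/\rho<q<1/\kappa$, so that $1<q<2$ and $\E\xi_1^q<\infty$. The local limit theorem \cite[Theorem 4.2.1]{IL71} gives $\P(S_n=x)\le C/b_n$ for all $x$, and $\P(S_n=x)\ge2c/b_n$ for $x$ as in (i). Since $\P(S_n=x,\ \xi_n^*\ge y)\le n\mub(y)\,C/b_{n-1}=o(1/b_n)$, (i) follows.

Replacing each $\xi_i$ by $\xi_i\mathbf 1_{\xi_i\le y}$ shifts the mean of $S_n$ by $O(ny^{1-q})=o(y)$, and leaves a variance $O(ny^{2-q})$. Bennett's inequality then bounds the probability in (ii) by $2(Cny^{-q})^{x/(2y)}$. As $ny^{-q}\le n^{1-q\rho}$, (ii) follows.

For (iii), split $S_n-mn$ into two centred halves $S'$ and $S''$. If $S_n=x$, one of them is at least $|x-mn|/2$ in absolute value. Conditioning on that half gives
\[
\P(S_n=x)\le\frac C{b_n}\Big(\P\big(2|S'|\ge|x-mn|\big)+\P\big(2|S''|\ge|x-mn|\big)\Big).
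\]
The sum in (iii) is therefore at most $Cb_n^{-1}\big(1+(\E|S'|+\E|S''|)/y\big)$. Both expectations are $O(n^{1/q})$ by the von Bahr--Esseen inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold} (i)}

By subdividing intervals, \eqref{eq:H} gives $\mu([x,x+h])\asymp(h/x)\mub(x)$ uniformly for $x^\theta\le h\le x$. We are thus free to increase $\theta$.

The function $Q$ is increasing on $[0,1]$. If $\beta\le2$, then $Q(\sqrt\kappa)=\beta^{1/2}+\beta^{-1/2}-\beta-\beta^{-1}<0$. Moreover, $z=\kappa^{1/3}>0.79$ always satisfies $Q(z)>0$. Indeed, $Q(z)>0.41\beta-0.71$ for $\beta\ge2$, while $\kappa Q(z)=(1-z)(z^2+z^4+z^5-1)$ for $\beta<2$. So we may assume that one of the following holds, and define $s$ accordingly:
\begin{itemize}
\item $\beta>2$ and $\theta^2=\kappa=1/2$, in which case $s=1$;
\item $\theta^3<\kappa<\theta^2$ and $Q(\theta)<0$, in which case $s=2$.
\end{itemize}
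In both cases $\theta^s>\kappa$ and $n^{\theta^{s+1}}=O(b_n)$.

\smallskip
\emph{A lower bound on $p_n$.} We approach the target with one big jump followed by $s$ corrections. Set $N=n-s-1$ and $z_0=n-1-mN\sim\gamma n$. For $0\le j<s$, choose successively an integer
\[
x_j\in[z_j-2z_j^\theta,\ z_j-z_j^\theta]\qquad\text{and set}\qquad z_{j+1}=z_j-x_j .
\]
Then $z_j\asymp n^{\theta^j}$, and the interval allowed for $x_j$ has $\mu$-mass $n^{\theta^{j+1}-\theta^j-\beta\theta^j+o(1)}$. Finally choose $x_s\in[z_s,z_s+Cb_n]$, with $C$ so large that $Cb_n\ge z_s^\theta$. This interval has mass $b_n\,n^{-\theta^s-\beta\theta^s+o(1)}$.

The remaining $N$ variables must add up to $n-1-\sum_jx_j=mN+O(b_n)$. This number is a multiple of the span when $p_n>0$ and all $\mu(x_j)>0$. By Lemma \ref{lem:walk} (i), they do so while staying below $z_s$ with probability at least $c/b_n$. Since $x_0>\dots>x_s\ge z_s$, different choices of positions for the $s+1$ special variables give disjoint events. Multiplying the estimates, we find
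\begin{equation}\label{eq:lower}
p_n\ge n^{\,s-\beta(1+\theta+\dots+\theta^s)-o(1)} .
\end{equation}

\emph{Two big jumps.} Fix $\eps>0$. An interval of length $n^\theta$ inside $[\eps n,n]$ has mass $O(n^{\theta-1}\mub(n))$. By Lemma \ref{lem:walk} (iii) with $y=n^\theta$, the probability that $S_n=n-1$ and two of the $\xi_i$ exceed $\eps n$ is at most
\[
n^2\sum_{\eps n<x,x'\le n}\mu(x)\mu(x')\,\P(S_{n-2}=n-1-x-x')\le\frac{Cn^2\,\mub(\eps n)\,n^{\theta-1}\mub(n)}{b_n}=n^{1+\theta-\kappa-2\beta+o(1)} .
\]
Subtract the exponent in \eqref{eq:lower} from this one. The difference is $Q(\theta)<0$ if $s=2$, and $(\beta+1)/\sqrt2-\beta-1/2<0$ if $s=1$. So this probability is $o(p_n)$.

\smallskip
\emph{Conclusion.} Fix $\eta>0$. Suppose that $S_n=n-1$, that $\xi_n^*\le(\gamma-\eta)n$, and that at most one $\xi_i$ exceeds $\eps n$. After removing the largest variable, the others are at most $\eps n$ and their sum exceeds its mean by at least $\eta n/2$. By Lemma \ref{lem:walk} (ii), this has probability at most $n^{1-c\eta/\eps}$, with $c>0$ independent of $\eps$. For small $\eps$ this is $o(p_n)$, by \eqref{eq:lower}.

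Hence $\P(\Delta_n\le(\gamma-\eta)n)\to0$. With \eqref{eq:excess} this gives $\Delta_n/n\to\gamma$, and Theorem \ref{thm:criterion} yields \eqref{eq:circle}.\qed

\subsection{Proof of Theorem \ref{thm:threshold} (ii)}

Here $\theta^2>\kappa$ and $Q(\theta)\ge0$. Since $Q(1)>0$, we may assume that $\theta<1$. The idea is to move the mass of a smooth distribution onto arithmetic progressions. They are chosen so that two jumps of half the size can hit the target exactly, while a single big jump needs two costly corrections.

\smallskip
\emph{Construction.} Let $\mu_0$ be subcritical, with $\mu_0(0),\mu_0(1)>0$ and $\mu_0(i)=c_0\,i^{-1-\beta}(\log i)^{-2}$ for $i\ge2$. Let $m=1-\gamma$ be its mean. Fix an integer $M\ge3$ with $M(\beta\theta-1)>3\beta$.

Write $\omega=\log\log n$ and $\ell=(\log n)^{-2}$. We choose an infinite set $\mathcal N$ of integers $n$, each with associated integers $B,y,A,t$, such that
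\begin{gather*}
A\sim n^\theta/\omega,\qquad y\sim n^\theta/\omega^2,\qquad B\sim y^\theta/\omega,\qquad|t-\gamma n|\le1,\\
y\in B+MB\Z,\qquad A\in MB\Z,\qquad t\in A\Z .
\end{gather*}
To do so, pick $B,y,A,t$ in this order with the desired orders of magnitude, and then set $n=\lfloor t/\gamma\rfloor$. We also require that $\min\mathcal N$ is large, and that each element of $\mathcal N$ exceeds the exponential of the previous one. For $n\in\mathcal N$, set
\begin{align*}
I&=\{x\in A\Z:\ |x-t/2|\le n/\omega\},\\
J&=\{x\in B+MB\Z:\ y\le x\le2n,\ \ x\notin[\min I,\max I],\ \ |x-t|\ge A\}.
\end{align*}
Take each integer of $[y,\max J]$ outside $I\cup J$. Split its $\mu_0$-mass between the two neighbouring points of $I\cup J$, in the proportions that preserve the mean. Doing this for every $n\in\mathcal N$ defines $\mu$.

The mean of $\mu$ is still $m$. The gaps of $I\cup J$ are at most $MB$, except for gaps of length at most $3A$ inside $I$ and around $t$. So the mass at $x$ has moved by $o(x^\theta)$, and $\mu$ satisfies \eqref{eq:tail} and \eqref{eq:H}. Its span is $1$. The logarithmic factor ensures that $b_n=O(n^\kappa)$, also when $\beta=2$.

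From now on $n\in\mathcal N$. Let $t_-$ and $t_+$ be the points of $J$ on either side of $t$. Call the points of $I\cup\{t_-,t_+\}$ \emph{exceptional}. By construction,
\begin{equation}\label{eq:atoms}
\begin{aligned}
\mu(x)&\le C\ell\,x^{-1-\beta}&&\text{for }n^\kappa\le x<y,\\
\mu(x)&\le C\ell B\,x^{-1-\beta}&&\text{for non-exceptional }x\in[y,n],\\
\mu(x)&\asymp\ell A\,n^{-1-\beta}&&\text{for exceptional }x,
\end{aligned}
\end{equation}
and $\mub(y)\le C\ell y^{-\beta}$.

\smallskip
\emph{Two variables in $I$.} The set $I$ is stable under $x\mapsto t-x$ and has of order $n/(\omega A)$ elements. Also $n-1-t=m(n-2)+O(1)$. Let two variables take values $x$ and $t-x$ in $I$, and apply Lemma \ref{lem:walk} (i) to the others. This gives
\begin{equation}\label{eq:good}
p_n\ge c\,n^2\cdot\frac n{\omega A}\cdot\big(\ell An^{-1-\beta}\big)^2\cdot\frac1{b_n}\ge c\,\ell^2\omega^{-2}\,n^{1+\theta-\kappa-2\beta}.
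\end{equation}
In particular $n^{-3\beta}=o(p_n)$.

\smallskip
\emph{At most one variable in $I$.} Let $\mathcal B$ be the event that $S_n=n-1$ and at most one $\xi_i$ lies in $I$. We show that $\P(\mathcal B)=o(p_n)$. Call a variable \emph{big} if it is at least $y$. On $\mathcal B$, the big variables lie in $I\cup J$. Let $j$ be their number and $t-D$ their sum, so that $D\in B\Z$. The other $n-j$ variables have sum $m(n-j)+D+O(1+j)$.

The event $j\ge M$ has probability at most $(n\mub(y))^M\le n^{-3\beta}$. By Lemma \ref{lem:walk} (ii), the part of $\mathcal B$ on which $j<M$ and $|D|\ge A$ has probability at most $n^{M-c\omega}$. This covers $j=0$, and also $j=1$ because $I\cup J$ avoids $(t-A,t+A)$.

There remains the case $2\le j<M$ and $|D|<A$. The number of variables in $J$ is then between $1$ and $M-1$. Each is congruent to $B$ modulo $MB$, while $t$ and the points of $I$ are multiples of $MB$. Hence $D\ne0$. Set
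\[
\pi_j(D)=\P\big(S_{n-j}=n-1-t+D,\ \xi_{n-j}^*<y\big).
\]
Note that $|D|/\omega\ge B/\omega\ge n^\rho$ for any fixed $\rho\in(\kappa,\theta^2)$. If all $n-j$ variables are at most $|D|/\omega$, we apply Lemma \ref{lem:walk} (ii). Otherwise one of them lies in $(|D|/\omega,y)$, and we condition on the others and use \eqref{eq:atoms}. This gives $\pi_j(D)\le n^{-c\omega}+Cn\ell\,(|D|/\omega)^{-1-\beta}$, and so
\begin{equation}\label{eq:small}
\sum_{D\in B\Z,\ 0<|D|<A}\pi_j(D)\le C\ell\,\omega^{1+\beta}\,n\,B^{-1-\beta}.
\end{equation}

The largest big variable is at least $t/(2M)$. We pair it with another big variable. For an integer $z$, let $\lambda(z)$ be the sum of $\mu(x)\mu(x')$ over all $x\in[t/(2M),n]$ and $x'\in[y,n]$ with $x+x'=z$, not both in $I$. We bound it in three parts using \eqref{eq:atoms}.
\begin{itemize}
\item The terms with $x$ non-exceptional contribute at most $C\ell Bn^{-1-\beta}\cdot\ell y^{-\beta}$.
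\item If $x$ is exceptional, then $x'$ ranges over part of a progression with step $A\ge y$, plus two points. So the terms with $x$ exceptional and $x'$ non-exceptional contribute at most $C\ell An^{-1-\beta}\cdot\ell By^{-1-\beta}$.
\item At most four terms have both $x$ and $x'$ exceptional. Each is at most $C(\ell An^{-1-\beta})^2$, and $An^{-1-\beta}=o(By^{-1-\beta})$ because $\theta-1-\beta<\theta(\theta-1-\beta)$.
\end{itemize}
Altogether,
\begin{equation}\label{eq:pair}
\sup_z\lambda(z)\le C\ell^2AB\,n^{-1-\beta}y^{-1-\beta}.
\end{equation}

There are at most $n^j$ choices for the positions of the big variables, and $n\mub(y)\le1$. By \eqref{eq:small} and \eqref{eq:pair}, the remaining part of $\mathcal B$ has probability at most
\[
C\sum_{j=2}^{M-1}n^j\,\mub(y)^{j-2}\,\sup_z\lambda(z)\sum_D\pi_j(D)\ \le\ \ell^3\,\omega^{O(1)}\,n^{2-\beta-\beta\theta-\beta\theta^2}.
\]
Dividing by \eqref{eq:good} leaves $\ell\,\omega^{O(1)}n^{-Q(\theta)}$, which tends to $0$ because $Q(\theta)\ge0$.

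Thus, along $\mathcal N$, with probability tending to $1$ at least two vertices of $\Tn$ have outdegree in $I$. These outdegrees are $\gamma n/2+o(n)$, and all others are $\oP(n)$ by \eqref{eq:excess}. By Theorem \ref{thm:criterion}, $\frac1n\cdot\Loop(\Tn)$ does not converge.\qed

\begin{remark}
If $Q(\theta)>0$, the same proof works without the factor $(\log i)^{-2}$, with $\ell=1$ and $b_n=n^{\kappa+o(1)}$. So \eqref{eq:circle} can fail even when $\mub(x)\sim cx^{-\beta}$.
\end{remark}

\section{Looptrees: regular total progeny}\label{sec:crit}

We prove Theorem \ref{thm:critical}. The proof goes through Proposition \ref{prop:degrees}, so it applies equally to $\Loopb$.

Iterating \eqref{eq:R} shows that, for each $\eps>0$ and large $n$, we have $p_k\asymp p_n$ uniformly over $k\in[\eps n,n/\eps]$ with $p_k>0$. Hence $\Lambda(2n)-\Lambda(n)\asymp np_n$, and
\begin{equation}\label{eq:sv}
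\Lambda\text{ is slowly varying}\quad\Longleftrightarrow\quad np_n=o(\Lambda(n)).
\end{equation}
Also $\sum_{j\le x}g_j\sim\Lambda(x)$. This follows from \eqref{eq:ratio} when $m=1$, and both sides tend to $1/\gamma$ when $m<1$.

\subsection{Necessity}

Let $N$ be the number of ancestors $v$ of $\Vn$ with $n/4<|\Tn^v|\le n/2$. By \eqref{eq:chain},
\[
\E N=\sum_{n/4<k\le n/2}\frac{p_kg_{n-k}}{p_n}\ge c\,np_n,\qquad
\E N^2\le2\sum_{n/4<k\le l\le n/2}\frac{p_kg_{l-k}g_{n-l}}{p_n}\le C\,np_n\Lambda(n).
\]
So $\P(N>0)\ge c\,np_n/\Lambda(n)$ by the Cauchy--Schwarz inequality. If the rescaled looptrees converge to $\Sone$, then $\P(N>0)\to0$ by Proposition \ref{prop:degrees}. By \eqref{eq:sv}, $\Lambda$ is slowly varying.

\subsection{Sufficiency}

Assume that $\Lambda$ is slowly varying, and set $a_n=n/\Lambda(n)$. We check the two conditions of Proposition \ref{prop:degrees} (c).

\begin{lemma}\label{lem:sigma}
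We have $\sigma_n=\oP(a_n)$.
\end{lemma}

\begin{proof}
Let $\varphi,U,P,G$ be the generating functions of $\mu,u,p,g$. Then $U=z\varphi(U)$ and $P=zU'=UG$. Applying $z\frac{\mathrm d}{\mathrm dz}$ to the first identity gives $1-z\varphi'(U)=U/P$. Applying it again gives $zP'\,(1-z\varphi'(U))\ge z\varphi''(U)P^2$. Therefore
\[
\varphi''(U)\le UP'/P^3 .
\]
Take $z=e^{-1/n}$. Karamata's Abelian theorem gives $P(z)\sim\Lambda(n)$. By \eqref{eq:sv}, $zP'(z)=o\big(\sum_k\Lambda(k)z^k\big)=o(n\Lambda(n))$. Hence
\begin{equation}\label{eq:phi}
\varphi''(U(z))=o\big(n/\Lambda(n)^2\big).
\end{equation}

The vertices with $|\Tn^v|>n/2$ form an ancestral line from the root to a vertex $v_\circ$. We treat the vertices off this line first. For $k\le n/2$ we have $g_{n-k}/u_n\le Cn$. So, writing $\varnothing$ for the root of $\T$, \eqref{eq:fringe} and \eqref{eq:phi} give
\[
\E\sum_{|\Tn^v|\le n/2}k_v(k_v-1)\le Cn\,\E\big[k_\varnothing(k_\varnothing-1)z^{|\T|}\big]=Cn\,zU^2\varphi''(U)=o(a_n^2).
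\]

A strict ancestor $v$ of $v_\circ$ has exactly one child whose subtree has size $n-j$ with $j<n/2$. Splitting the tree at $v$ and at this child, we get
\[
\E\sum_{v\text{ strict ancestor of }v_\circ}(k_v-1)=\sum_{j<n/2}c_j\,\frac{u_{n-j}}{u_n},
\]
where
\[
\sum_jc_jz^j=G\cdot z\sum_kk(k-1)\mu(k)U^{k-1}=zP\varphi''(U).
\]
The ratios $u_{n-j}/u_n$ are bounded, so this expectation is $O(P\varphi''(U))=o(a_n)$.

The leaves contribute at most $n=o(a_n^2)$ to the sum of the $(k_v-1)^2$. Altogether, $\sigma_n^2\le\sum_{v\ne v_\circ}(k_v-1)^2=\oP(a_n^2)$.
\end{proof}

\begin{lemma}
We have $\Delta_n/a_n\to1$ in probability.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:conv}
(p*g)(n)\sim2\Lambda(n)p_n,\qquad(p*g*g)(n)\sim3\Lambda(n)^2p_n .
\end{equation}
Consider the second convolution, the first being treated in the same way, and fix a small $\eps>0$. The terms with two indices larger than $\eps n$ contribute $O(p_n\cdot np_n\cdot\Lambda(n))$, which is negligible by \eqref{eq:sv}. In every other nonzero term, one index is at least $(1-2\eps)n$. By \eqref{eq:R} and \eqref{eq:ratio}, the corresponding factor divided by $p_n$ is uniformly close to $1$ when $\eps$ is small and $n$ is large. The sum over the other two indices is equivalent to $\Lambda(\eps n)^2\sim\Lambda(n)^2$. There are three choices for the large index, and \eqref{eq:conv} follows.

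Set $\psi_n(s)=\mathbf 1_{s\le a_n}\Psi_n(s/a_n)$. The bound $1+x\le e^x$ shows that $0\le\psi_n\le1$. By Lemma \ref{lem:height}, \eqref{eq:moments} and \eqref{eq:conv},
\begin{equation}\label{eq:int}
\int_0^\infty\E\psi_n(s)\dd s\to2,\qquad\int_0^\infty s\,\E\psi_n(s)\dd s\to3 .
\end{equation}
Since $\sum_{v\ne v_*}(k_v-1)=-\Delta_n$, Lemma \ref{lem:sigma} gives, for fixed $s>0$,
\[
\psi_n(s)=\Big(1+s\,\frac{\Delta_n-1}{a_n}\Big)\exp\Big(-s\,\frac{\Delta_n}{a_n}+\oP(1)\Big).
\]
Let $X\in[0,\infty]$ be a subsequential limit in distribution of $\Delta_n/a_n$. Along this subsequence $\E\psi_n(s)\to\E[(1+sX)e^{-sX}]$, where the integrand is $0$ if $X=\infty$.

The second limit in \eqref{eq:int} controls the tail of the first integral. So dominated convergence on compact sets gives $\E[2/X]=2$. Fatou's lemma in the second integral gives $\E[3/X^2]\le3$. Thus $1/X$ has mean $1$ and variance $0$, and $X=1$ almost surely.
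\end{proof}

With Proposition \ref{prop:degrees}, these two lemmas complete the proof of Theorem \ref{thm:critical}.

\section{Applications to random planar maps}\label{sec:maps}

\subsection{Boltzmann maps with a boundary}

We recall three facts, valid for every admissible $\q$. Set
\[
Y(x)=x-\sum_{j\ge1}\binom{2j-1}{j-1}q_jx^j ,
\]
and let $Z$ be the smallest positive solution of $Y(Z)=1$. First, $Y$ is increasing on $[0,Z]$, $r=1/(4Z)$, and
\begin{equation}\label{eq:Fk}
F_k=\binom{2k}k\int_0^Zx^kY'(x)\dd x ,
\end{equation}
see \cite[Section 2.2]{Ric18}. Second, let $\widehat F(x)=\sum_j\widehat F_jx^j$ be the analogue of $F$ for maps with a simple boundary. Then $F(x)=\widehat F(xF(x)^2)$, see \cite[Section 2.3]{Ric18}. Third, define an offspring distribution on the even integers by
\[
\nu(2j)=\widehat F_j\,\big(rF(r)^2\big)^j\big/F(r),\qquad j\ge0 .
\]
As a metric space, $\partial\Mc_k$ is distributed as $\Loopb(\T_{2k+1})$ for this offspring distribution, see \cite[Section 3]{Ric18} and \cite[Section 6.2]{KR20}.

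The obstacle met in \cite{KR20} is the lack of pointwise estimates on $\nu$. Theorem \ref{thm:critical} requires none.

\subsection{Proof of Corollary \ref{cor:maps}}

By the second fact, $U(z)=zF(rz^2)/F(r)$ solves $U=z\sum_j\nu(j)U^j$. It is therefore the generating function of the total progeny of a $\BGW$ tree with offspring distribution $\nu$. So
\[
p_{2k+1}=(2k+1)\,\frac{F_kr^k}{F(r)},\qquad\Lambda(2k+1)=\Lambda_\q(k).
\]

We check \eqref{eq:R}. The function
\[
w(t)=Y'(Ze^{-t})=1-\sum_{j\ge1}j\binom{2j-1}{j-1}q_jZ^{j-1}e^{-(j-1)t}
\]
is nonnegative, nondecreasing and concave on $(0,\infty)$, and it is not identically zero. Substituting $x=Ze^{-s/(k+1)}$ in \eqref{eq:Fk} gives
\[
F_kr^k=\frac Z{k+1}\,4^{-k}\binom{2k}k\,I_k,\qquad I_k=\int_0^\infty e^{-s}\,w\Big(\frac s{k+1}\Big)\dd s .
\]
The sequence $I_k$ is nonincreasing because $w$ is nondecreasing. The sequence $(k+1)I_k$ is nondecreasing because $w(t)/t$ is nonincreasing. Hence $I_{k'}/I_k\to1$ when $k'/k\to1$, and \eqref{eq:R} follows from Stirling's formula.

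It also follows that $p_{2k+1}\ge ck^{-3/2}$. A subcritical offspring distribution with an exponential moment has a total progeny with an exponential tail. Since $U(1)=1$, we conclude that $\nu$ satisfies \eqref{eq:standing}.

Theorem \ref{thm:critical}, applied to $\Loopb$, now gives the first assertion. If $F'(r)<\infty$, then $\Lambda_\q(k)\to1+2rF'(r)/F(r)$, which gives the last one. Finally, by \cite[Section 2.2]{Ric18}, the sequence $F_kr^k$ is regularly varying with index $-5/2$ in the generic critical case, and with index $-\alpha-1/2$ in the non-generic critical case. So $F'(r)<\infty$ in the generic critical case and for $\alpha>3/2$. For $\alpha=3/2$, the sequence $(2k+1)F_kr^k$ has index $-1$, and its partial sums are slowly varying \cite[Proposition 1.5.9a]{BGT89}.\qed

\begin{thebibliography}{ABHK22}

\bibitem[ABHK22]{ABHK22} L. Addario-Berry, A. Brandenberger, J. Hamdan and C. Kerriou, Universal height and width bounds for random trees, \emph{Electron. J. Probab.} 27 (2022).

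\bibitem[AD24]{AD24} L. Addario-Berry and S. Donderwinkel, Random trees have height $O(\sqrt n)$, \emph{Ann. Probab.} 52 (2024); arXiv:2201.11773.

\bibitem[AL11]{AL11} I. Armend\'ariz and M. Loulakis, Conditional distribution of heavy tailed random variables on large deviations of their sum, \emph{Stochastic Process. Appl.} 121 (2011).

\bibitem[BS26]{BS26} F. Baeriswyl and B. Stufler, The critical Cauchy boundary for Gibbs partitions, arXiv:2611.05285.

\bibitem[Bil68]{Bil68} P. Billingsley, \emph{Convergence of probability measures}, first edition, Wiley, 1968.

\bibitem[BGT89]{BGT89} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular variation}, Cambridge University Press, 1989.

\bibitem[CK14]{CK14} N. Curien and I. Kortchemski, Random stable looptrees, \emph{Electron. J. Probab.} 19 (2014).

\bibitem[CK15]{CK15} N. Curien and I. Kortchemski, Percolation on random triangulations and stable looptrees, \emph{Probab. Theory Related Fields} 163 (2015).

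\bibitem[DDS08]{DDS08} D. Denisov, A. B. Dieker and V. Shneer, Large deviations for random walks under subexponentiality: the big-jump domain, \emph{Ann. Probab.} 36 (2008).

\bibitem[FK07]{FK07} S. Foss and D. Korshunov, Lower limits and equivalences for convolution tails, \emph{Ann. Probab.} 35 (2007).

\bibitem[IL71]{IL71} I. A. Ibragimov and Yu. V. Linnik, \emph{Independent and stationary sequences of random variables}, Wolters-Noordhoff, 1971.

\bibitem[Jan12]{Jan12} S. Janson, Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation, \emph{Probab. Surv.} 9 (2012).

\bibitem[JS11]{JS11} T. Jonsson and S. \"O. Stef\'ansson, Condensation in nongeneric trees, \emph{J. Stat. Phys.} 142 (2011).

\bibitem[Kor15]{Kor15} I. Kortchemski, Limit theorems for conditioned non-generic Galton--Watson trees, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015).

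\bibitem[KR19]{KR19} I. Kortchemski and L. Richier, Condensation in critical Cauchy Bienaym\'e--Galton--Watson trees, \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem[KR20]{KR20} I. Kortchemski and L. Richier, The boundary of random planar maps via looptrees, \emph{Ann. Fac. Sci. Toulouse Math.} 29 (2020); arXiv:1802.00647.

\bibitem[KV25]{KV25} I. Kortchemski and L. Vetter, Condensation in subcritical Cauchy Bienaym\'e trees, \emph{Electron. Commun. Probab.} 30 (2025).

\bibitem[Mar22]{Mar22} C. Marzouk, Scaling limits of random looptrees and bipartite plane maps with prescribed large faces, arXiv:2202.08666.

\bibitem[Ric18]{Ric18} L. Richier, Limits of the boundary of random planar maps, \emph{Probab. Theory Related Fields} 172 (2018); arXiv:1704.01950.

\bibitem[Stu20]{Stu20} B. Stufler, On the maximal offspring in a subcritical branching process, \emph{Electron. J. Probab.} 25 (2020).

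\end{thebibliography}

\end{document}
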